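\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title{COMPARING TRUE AND EMPIRICAL MARGINS\\ BY A SINGLE COVERING}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Koltchinskii and Panchenko (2002) showed that, in a class of functions whose
random $L_2$-entropy grows polynomially, the true and the empirical
$\gamma$-margins agree up to a constant factor, uniformly over the class.
Their proof and its later simplification rest on Talagrand's concentration
inequality, chaining and localization. We give a short self-contained proof
that needs only a second sample, a covering at one scale, and the inequalities
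of Jensen and Markov. It yields explicit constants, holds for every sample size
and every entropy exponent, and removes an iterated logarithm from the
probability bound. The same argument shows that, above the critical value of
$\gamma$, the ratio of the two margins tends to one.
\end{abstract}

\section{Introduction}

Consider the problem of predicting a label $Y\in\{-1,1\}$ from an instance $X$
by the sign of a real valued function $g(X)$. The product $f(X,Y)=Yg(X)$ is
called the \emph{margin}. If $P$ is the law of $(X,Y)$, the
\emph{generalization error} of $g$ is $P\{f\le0\}$. Bartlett (1998) and
Schapire, Freund, Bartlett and Lee (1998) bounded this error, for neural
networks and for voting methods, in terms of the fraction $P_n\{f\le\delta\}$
of the $n$ training examples whose margin is at most $\delta$.

Koltchinskii and Panchenko (2002), cited below as [KP], improved these results
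in two stages. They first proved bounds of order $1/(\delta\sqrt n)$ in terms
of Rademacher complexities; these have a short proof that is now standard. The
second stage is much harder. Suppose that the margins belong to a class $\F$
whose $u$-entropy in $L_2(P_n)$ is at most $Du^{-\alpha}$, $\alpha\in(0,2)$,
and let $2\alpha/(2+\alpha)\le\gamma\le1$. Theorem 5 of [KP] compares the points
at which the true and the empirical distribution functions of $f$ cross the
curve $\delta\mapsto n^{-1+\gamma/2}\delta^{-\gamma}$. These points,
$\delta_n(\gamma;f)$ and $\hat\delta_n(\gamma;f)$, are the true and the
empirical \emph{$\gamma$-margins}. The theorem says that with high probability
they are within a constant factor of each other for all $f\in\F$. As a result,
$$
P\{f\le0\}\le\frac{\rm const}{n^{1-\gamma/2}\hat\delta_n(\gamma;f)^\gamma}.
$$
We regard this as the main theorem of [KP], and it is the subject of the present
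paper.

The original proof builds about $\log\log n$ nested subclasses of $\F$ and
applies Talagrand's inequality and Dudley's entropy integral to each of them.
Koltchinskii, Panchenko and Lozano (2003) extended this iteration to more
general entropy conditions, and Koltchinskii (2003) studied the convergence of
the ratios of the margins. The simplest earlier approach to such results that
we know of is in Section 6 of Gin\'e and Koltchinskii (2006). It derives them
from general bounds on ratio type empirical processes, which in turn depend on
Talagrand's inequality, on peeling, and on moment bounds obtained by chaining.

We show that none of these tools is required. To compare probabilities of order
$\eps$ at the levels $\delta/2$ and $\delta$, approximate $f$ in the empirical
$L_2$ distance with accuracy $\delta\sqrt\eps$. The approximation is then wrong
by more than $\delta/4$ only on a fraction $O(\eps)$ of the points, and these
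points can simply be counted as errors. A union bound over the approximating
functions succeeds if the entropy is $O(n\eps)$, that is, if
$$
(\delta\sqrt\eps)^{-\alpha}\le n\eps .
$$
On the curve $\eps=n^{-1+\gamma/2}\delta^{-\gamma}$ this is exactly the
condition $\gamma\ge2\alpha/(2+\alpha)$. Thus one covering already reaches the
threshold of [KP].

The ingredients of the proof are not new. Exchanging points between two samples
goes back to Vapnik and Chervonenkis (1971). Bartlett (1998) thresholded the
members of a net halfway between two margin levels, using nets in the uniform
norm; see also Cortes, Mohri and Suresh (2020). Shifted processes
$P-(1+\eta)P_n$ and their symmetrized forms were used by Wegkamp (2003),
Lecu\'e and Mitchell (2012) and Liang, Rakhlin and Sridharan (2015).

Two earlier arguments are especially close to ours. Zhivotovskiy and Hanneke
(2016, Section 4) bound a shifted process over a class of binary functions by
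means of one net in the Hamming distance. Gy\"orfi, Kohler, Krzy\.zak and Walk
(2002, Theorem 11.2) bound true $L_2$ norms by empirical ones by means of one
$L_2$ net; applied to ramp functions of the margin, their theorem would give a
version of the first inequality in Theorem 2 below. We also mention the short
two-sample proof, by H{\o}gsgaard (2026), of a different bound for voting
classifiers with zero empirical margin error. Our contribution is the
observation that an argument at one scale gives the whole $\gamma$-margin
theorem, with both of its directions coming from a single exponential moment.

Section 2 contains the complete proof. Section 3, which is not needed for it,
treats the ratios of the margins.

\section{Random entropies and the comparison of $\gamma$-margins}

From now on the labels are absorbed into the observations. Thus
$X_1,X_2,\dots$ are i.i.d.\ with law $P$ on a measurable space $S$, $P_n$ is
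the empirical measure of $X_1,\dots,X_n$, and $\F$ is a class of real
measurable functions on $S$, not necessarily bounded. We write $Qf=\int f\,dQ$.
As in [KP], we assume that the suprema and events involving $\F$ are
measurable, which is the case if $\F$ is countable.

Let $H_n(u)$ be the logarithm of the smallest number of balls of radius $u$ in
$L_2(P_n)$ that cover $\F$. The entropy condition of [KP] is
\begin{equation}\label{ent}
H_n(u)\le Du^{-\alpha},\quad u>0,\quad\text{a.s.}
\end{equation}
For $\gamma\in(0,2]$, put
\begin{align*}
\delta_n(\gamma;f)&:=\sup\bigl\{\delta\in(0,1):
\delta^\gamma P\{f\le\delta\}\le n^{-1+\gamma/2}\bigr\},\\
\hat\delta_n(\gamma;f)&:=\sup\bigl\{\delta\in(0,1):
\delta^\gamma P_n\{f\le\delta\}\le n^{-1+\gamma/2}\bigr\}.
\end{align*}
In both definitions the left side of the inequality is nondecreasing in
$\delta$ and tends to $0$ as $\delta\to0$. Hence each margin lies in $(0,1]$,
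and every smaller positive $\delta$ satisfies its defining inequality.

\begin{theorem}
Let $n\ge1$, let \eqref{ent} hold with some $\alpha,D>0$, and set
$K:=261+6D$. Let $\frac{2\alpha}{2+\alpha}\le\gamma\le2$ and
$A:=(2K)^{1/\gamma}$. Then, with probability at least
$1-4\exp\{-2n^{\gamma/2}\}$, every $f\in\F$ satisfies
$$
A^{-1}\hat\delta_n(\gamma;f)\le\delta_n(\gamma;f)\le A\hat\delta_n(\gamma;f)
\quad\text{and}\quad
P\{f\le0\}\le\frac{2K}{n^{1-\gamma/2}\hat\delta_n(\gamma;f)^\gamma}.
$$
\end{theorem}

This contains Theorem 5 of [KP], which is stated for $\alpha<2$, $\gamma\le1$
and large $n$, with unspecified constants and with probability
$1-B\log_2\log_2n\,\exp\{-n^{\gamma/2}/2\}$. We shall deduce it from a statement
about one margin level.

\begin{theorem}
Let $n,\alpha,D,K$ be as in Theorem 1. If $\delta>0$ and
$\eps\ge(n\delta^\alpha)^{-2/(2+\alpha)}$, then
\begin{align*}
\PP\bigl\{\exists f\in\F:\ P_n\{f\le\delta\}\le\eps,\
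P\{f\le\delta/2\}\ge K\eps\bigr\}&\le e^{-n\eps},\\
\PP\bigl\{\exists f\in\F:\ P\{f\le\delta\}\le\eps,\
P_n\{f\le\delta/2\}\ge K\eps\bigr\}&\le e^{-n\eps}.
\end{align*}
\end{theorem}

This is Theorem 6 of [KP] without the restriction $\eps\ge2n^{-1}\log n$ and
with $e^{-n\eps}$ in place of $B\log_2\log_2\eps^{-1}\,e^{-n\eps/2}$. The
probabilistic work is done in the next lemma. Only its case $\eta=1$ is used in
this section.

\begin{lemma}
Let $a<b$, $u,t>0$ and $\eta\in(0,1]$. Suppose that $H_n(u)\le h$ a.s.\ for a
number $h$, and put
$$
\Delta:=\frac{64u^2}{(b-a)^2}+\frac{3(2h+t)}{\eta n}.
$$
Then each of the following statements holds with probability at least
$1-e^{-t}$:
\begin{align}
\forall f\in\F:&\quad P\{f\le a\}<(1+\eta)P_n\{f\le b\}+\Delta,\label{one}\\
\forall f\in\F:&\quad P_n\{f\le a\}<(1+\eta)P\{f\le b\}+\Delta.\label{two}
\end{align}
\end{lemma}

\begin{proof}
Let $X_1',\dots,X_n'$ be an independent copy of the sample, with empirical
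measure $P_n'$. Put $\lambda:=\eta/3$, $\rho:=64u^2/(b-a)^2$ and
$$
Z:=\sup_{f\in\F}\bigl[P_n'\{f\le a\}-(1+\eta)P_n\{f\le b\}\bigr].
$$
We first show that
\begin{equation}\label{mgf}
\E e^{\lambda nZ}\le e^{2h+\lambda n\rho}.
\end{equation}

Fix values of the two samples for which both entropies are at most $h$.
Intersect the balls of a minimal $u$-covering in $L_2(P_n)$ with those of a
minimal $u$-covering in $L_2(P_n')$, and pick one member of $\F$ from each
intersection that contains one. This gives a set $\G$ of at most $e^{2h}$
functions such that for each $f\in\F$ there is $g\in\G$ with
$(P_n+P_n')(f-g)^2\le8u^2$. For such a pair, let
$$
C_g:=\Bigl\{g\le\frac{a+b}2\Bigr\},\qquad w:=\frac{4(f-g)^2}{(b-a)^2},
$$
so that $(P_n+P_n')w\le\rho/2$. Wherever $w<1$, the values of $f$ and $g$ differ
by less than $(b-a)/2$. Therefore, at every point of $S$,
\begin{equation}\label{point}
I_{\{f\le a\}}\le I_{C_g}+w,\qquad I_{C_g}\le I_{\{f\le b\}}+w.
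\end{equation}

For $\sigma\subset\{1,\dots,n\}$, let $Q_\sigma,Q_\sigma',Z_\sigma$ be what
$P_n,P_n',Z$ become when $X_i$ and $X_i'$ are exchanged for all $i\in\sigma$.
Integrate the first inequality in \eqref{point} with respect to $Q_\sigma'$ and
the second with respect to $(1+\eta)Q_\sigma$. Since
$Q_\sigma+Q_\sigma'=P_n+P_n'$ and $1+\eta\le2$, we get
\begin{equation}\label{net}
Z_\sigma\le\rho+\max_{g\in\G}\bigl[Q_\sigma'(C_g)-(1+\eta)Q_\sigma(C_g)\bigr].
\end{equation}
For any fixed set $C$, the average
$$
2^{-n}\sum_\sigma\exp\bigl\{\lambda n[Q_\sigma'(C)-(1+\eta)Q_\sigma(C)]\bigr\}
$$
is a product of $n$ factors, one for each pair $X_i,X_i'$. The factor is $1$ if
neither point lies in $C$, and $e^{-\lambda\eta}$ if both do. If exactly one
does, the factor is
$$
\frac{e^\lambda+e^{-(1+\eta)\lambda}}2
\le\frac{(1+\lambda+\lambda^2)+(1-(1+\eta)\lambda+2\lambda^2)}2=1.
$$
Here we used $e^x\le1+x+x^2$ and $e^{-x}\le1-x+x^2/2$ on $[0,1]$, together with
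$\eta=3\lambda$. So the average is at most $1$. Exponentiating \eqref{net} and
bounding the maximum by a sum, we obtain
$$
2^{-n}\sum_\sigma e^{\lambda nZ_\sigma}\le e^{2h+\lambda n\rho}.
$$
This holds for almost all values of the samples, and every $Z_\sigma$ has the
same law as $Z$. Taking expectations gives \eqref{mgf}.

Now average over one sample at a time:
\begin{align*}
Z_1&:=\sup_{f\in\F}\bigl[P\{f\le a\}-(1+\eta)P_n\{f\le b\}\bigr]
\le\E(Z\mid X_1,\dots,X_n),\\
Z_2&:=\sup_{f\in\F}\bigl[P_n'\{f\le a\}-(1+\eta)P\{f\le b\}\bigr]
\le\E(Z\mid X_1',\dots,X_n').
\end{align*}
By Jensen's inequality, \eqref{mgf} holds with $Z_1$ or $Z_2$ in place of $Z$.
Since $\lambda n\Delta=2h+\lambda n\rho+t$, Markov's inequality gives
$\PP\{Z_k\ge\Delta\}\le e^{-t}$ for $k=1,2$. This proves \eqref{one} and, as
$P_n'$ has the law of $P_n$, also \eqref{two}.
\end{proof}

\begin{proof}[Proof of Theorem 2]
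The condition on $\eps$ says that $(\delta\sqrt\eps)^{-\alpha}\le n\eps$. So
Lemma 1 applies with
$$
a=\delta/2,\quad b=\delta,\quad\eta=1,\quad u=\delta\sqrt\eps,\quad
h=Dn\eps,\quad t=n\eps .
$$
Then $\Delta=(259+6D)\eps$, that is, $2\eps+\Delta=K\eps$. The two events in the
theorem contradict \eqref{one} and \eqref{two}, respectively.
\end{proof}

\begin{proof}[Proof of Theorem 1]
For $j\ge1$ let $\delta_j:=j^{-1/\gamma}$ and
$\eps_j:=n^{-1+\gamma/2}\delta_j^{-\gamma}=jn^{-1+\gamma/2}$. Since
$\sqrt n/\delta_j\ge1$,
$$
\eps_j=\frac1n\Bigl(\frac{\sqrt n}{\delta_j}\Bigr)^{\gamma}
\ge\frac1n\Bigl(\frac{\sqrt n}{\delta_j}\Bigr)^{2\alpha/(2+\alpha)}
=(n\delta_j^\alpha)^{-2/(2+\alpha)},
$$
so Theorem 2 applies to each pair $(\delta_j,\eps_j)$. The probability that one
of its two events occurs for some $j\ge2$ is at most
$$
2\sum_{j\ge2}\exp\{-jn^{\gamma/2}\}\le4\exp\{-2n^{\gamma/2}\}.
$$
Suppose that none occurs. Given $f\in\F$, choose $j\ge2$ with
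$$
\delta_j<\hat\delta_n(\gamma;f)\le\delta_{j-1}\le2^{1/\gamma}\delta_j .
$$
Then $P_n\{f\le\delta_j\}\le\eps_j$, and hence $P\{f\le\delta_j/2\}<K\eps_j$. The
number $s:=K^{-1/\gamma}\delta_j$ is at most $\delta_j/2$, so
$$
s^\gamma P\{f\le s\}\le\delta_j^\gamma\eps_j=n^{-1+\gamma/2}.
$$
Thus $\delta_n(\gamma;f)\ge s\ge A^{-1}\hat\delta_n(\gamma;f)$. Also,
$$
P\{f\le0\}\le K\eps_j\le2Kn^{-1+\gamma/2}\hat\delta_n(\gamma;f)^{-\gamma}.
$$
The same argument with $P$ and $P_n$ interchanged gives
$\hat\delta_n(\gamma;f)\ge A^{-1}\delta_n(\gamma;f)$.
\end{proof}

\noindent{\bf Remark.} The proof of Theorem 2 uses the entropy only through the
bound $H_n(\delta\sqrt\eps)\le Dn\eps$, so it is not tied to polynomial growth.
For instance, suppose that $\int_0^xH_n^{1/2}(u)\,du\le D^{1/2}\psi(x)$ for all
$x>0$ a.s. As $H_n$ is nonincreasing, $H_n(x)\le D\psi(x)^2/x^2$. Both
inequalities of Theorem 2 then hold whenever
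$\psi(\delta\sqrt\eps)\le\eps\delta\sqrt n$. This is Theorem 2 of Koltchinskii,
Panchenko and Lozano (2003) for a nonrandom constant. They also allow a random
constant with finite mean, which we do not treat. Nor do we claim the additive
estimates of [KP], namely the Rademacher bounds and the rates in the L\'evy
distance.

\section{Convergence of the ratios of $\gamma$-margins}

Above the critical value of $\gamma$, the constant $A$ can be replaced by
$1+o(1)$. This result is due to Koltchinskii (2003) and was announced in the
introduction of [KP]. It follows from Lemma 1 by taking $\eta$ small.

\begin{theorem}
Let \eqref{ent} hold for all $n$ with the same $\alpha,D>0$, and let
$\frac{2\alpha}{2+\alpha}<\gamma\le2$. Then
$$
\sup_{f\in\F}\Bigl|\frac{\hat\delta_n(\gamma;f)}{\delta_n(\gamma;f)}-1\Bigr|\to0
\quad\text{a.s.\ as }n\to\infty .
$$
\end{theorem}

\begin{proof}
Fix $\eta\in(0,1]$, and put $c:=\eta^2/32$ and
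$\kappa:=\gamma-\alpha(1-\gamma/2)>0$. For $j\ge0$ let
$\delta_j:=(1+\eta)^{-j}$ and $\eps_j:=n^{-1+\gamma/2}\delta_j^{-\gamma}$. Apply
Lemma 1 with
$$
a=\delta_{j+1},\quad b=\delta_j,\quad u=c\delta_j\sqrt{\eps_j},\quad
h=Du^{-\alpha},\quad t=cn\eps_j .
$$
We have $b-a\ge\eta\delta_j/2$ and
$h=Dc^{-\alpha}n\eps_j(\sqrt n/\delta_j)^{-\kappa}$. Hence, for all large $n$ and
all $j$,
$$
\Delta\le\Bigl(\frac{\eta^2}4+\frac{3\eta}{32}
+\frac{6D}{\eta c^\alpha n^{\kappa/2}}\Bigr)\eps_j\le\eta\eps_j .
$$
The total probability of failure is at most
$$
2\sum_{j\ge0}\exp\{-cn^{\gamma/2}(1+\eta)^{j\gamma}\}
=O\bigl(\exp\{-cn^{\gamma/2}\}\bigr),
$$
which is summable in $n$. By the Borel--Cantelli lemma, almost surely
\eqref{one} and \eqref{two} hold for all $j$ once $n$ is large.

For such $n$ and any $f\in\F$, choose $j\ge1$ with
$\delta_j<\hat\delta_n(\gamma;f)\le\delta_{j-1}$. Then
$P_n\{f\le\delta_j\}\le\eps_j$, so $P\{f\le\delta_{j+1}\}\le(1+2\eta)\eps_j$.
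Consequently $s:=(1+2\eta)^{-1/\gamma}\delta_{j+1}$ satisfies
$s^\gamma P\{f\le s\}\le n^{-1+\gamma/2}$, and
$$
\delta_n(\gamma;f)\ge s\ge(1+2\eta)^{-1/\gamma}(1+\eta)^{-2}\,
\hat\delta_n(\gamma;f).
$$
By \eqref{two}, the same inequality holds with the two margins interchanged. It
remains to let $\eta\to0$ along a sequence.
\end{proof}

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

Bartlett, P. (1998). The sample complexity of pattern classification with
neural networks: the size of the weights is more important than the size of the
network. \emph{IEEE Trans. Inform. Theory} {\bf 44}, 525--536.

Cortes, C., Mohri, M. and Suresh, A. T. (2020). Relative deviation margin
bounds. arXiv:2006.14950.

Gin\'e, E. and Koltchinskii, V. (2006). Concentration inequalities and
asymptotic results for ratio type empirical processes. \emph{Ann. Probab.}
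{\bf 34}, 1143--1216.

Gy\"orfi, L., Kohler, M., Krzy\.zak, A. and Walk, H. (2002).
\emph{A Distribution-Free Theory of Nonparametric Regression}. Springer, New
York.

H{\o}gsgaard, M. M. (2026). Tight generalization bound for AdaBoost.
arXiv:2607.26838.

Koltchinskii, V. (2003). Bounds on margin distributions in learning problems.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 39}, 943--978.

Koltchinskii, V. and Panchenko, D. (2002). Empirical margin distributions and
bounding the generalization error of combined classifiers. \emph{Ann. Statist.}
{\bf 30}, 1--50. arXiv:math/0405343.

Koltchinskii, V., Panchenko, D. and Lozano, F. (2003). Bounding the
generalization error of convex combinations of classifiers: balancing the
dimensionality and the margins. \emph{Ann. Appl. Probab.} {\bf 13}, 213--252.

Lecu\'e, G. and Mitchell, C. (2012). Oracle inequalities for cross-validation
type procedures. \emph{Electron. J. Stat.} {\bf 6}, 1803--1837.

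Liang, T., Rakhlin, A. and Sridharan, K. (2015). Learning with square loss:
localization through offset Rademacher complexity. In \emph{Proceedings of the
28th Conference on Learning Theory}.

Schapire, R., Freund, Y., Bartlett, P. and Lee, W. S. (1998). Boosting the
margin: a new explanation for the effectiveness of voting methods.
\emph{Ann. Statist.} {\bf 26}, 1651--1686.

Vapnik, V. and Chervonenkis, A. (1971). On the uniform convergence of relative
frequencies of events to their probabilities. \emph{Theory Probab. Appl.}
{\bf 16}, 264--280.

Wegkamp, M. (2003). Model selection in nonparametric regression.
\emph{Ann. Statist.} {\bf 31}, 252--273.

Zhivotovskiy, N. and Hanneke, S. (2016). Localization of VC classes: beyond
local Rademacher complexities. arXiv:1606.00922.

\endgroup

\end{document}
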